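# Synthesizing a turbulent flow: sequential multiaffine fields with sweeping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential construction is given of a stationary, homogeneous, isotropic and incompressible random velocity field with prescribed multiaffine exponents $\zeta_q$. Small eddies are carried by larger ones and live for a local, fluctuating turnover time. We prove that the spatial and the fixed-point temporal structure functions both scale with $\zeta_q$, without a mean flow or a Taylor hypothesis. The Lagrangian structure functions scale with the exponents $\xi_q=\zeta_{q+\xi_q}$ predicted by the multifractal model. These laws hold up to constant factors for multiplicative cascades, and up to logarithms for general concave exponents. The velocity of a particle in a flow with $N$ octaves is generated with $O(N)$ memory.

---

The multifractal description of turbulence [1] makes predictions for three different measurements. Velocity increments across a distance $r$ have moments of order $r^{\zeta_q}$, with $\zeta_q$ nonlinear. A fixed probe should see the same exponents in time, because large eddies sweep small ones past it [2]. A fluid particle travels with the eddies, and its velocity increments over a time $\tau$ should have moments of order $\tau^{\xi_q}$, where [3]

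$$\xi_q=\zeta_{q+\xi_q}. \tag{1}$$

Equation (1) is the familiar rule $\xi_q=\min_h[qh+3-D(h)]/(1-h)$, written without the Legendre transform. A synthetic flow meant for transport studies ought to satisfy all three laws at once.

Static multiaffine fields can be built by hierarchical methods [4], even with very general exponents [5]. Biferale, Boffetta, Celani, Crisanti and Vulpiani [6] introduced a sequential method for a scalar signal, with exponents given by the moments of a random multiplier. They assumed the Taylor hypothesis, and left open the construction of a space-time field with real sweeping. Later work has produced causal scalar processes [7], models in quasi-Lagrangian coordinates [8], cascades with amplitude-dependent time scales [9], and space-time Gaussian or Gaussian-chaos fields in which small scales are not advected by large ones [10].

Moving the centres of the eddies with the larger scales was proposed in [11], and a deterministic swept flow was analysed in [12]. The closest work is that of Fefferman and Mayboroda [13] and of Jimenez *et al.* [14]. The former prove Richardson dispersion and anomalous dissipation for advected eddies that are renewed on random lattices and have a single scaling exponent. The latter add intermittent weights and study them numerically. In both, the lifetime of an eddy depends only on its size. We know of no intermittent flow for which the three laws have been proved together.

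In this letter we construct such a flow and prove the three laws, with upper and lower bounds at real orders $q>0$. We keep the advected centres and random lattices of [11,13,14], and let lifetimes depend on amplitudes, as in [9]. The difficulty is that the amplitudes then decide where and when eddies are born. Any resulting bias in the multipliers, repeated at each octave, would change the exponents. Our construction has no such bias.

Let $d\ge2$ be the dimension and $\ell_n=2^{-n}$. The exponents are specified through functions $P_n$ on $[0,1]^n$, with $P_0=1$, in one of two ways.

**(I) Cascades.** Take any random multiplier $0\le W\le w<1$, not identically zero. Represent it as a nonincreasing function $W(s)$ of a uniform variable $s\in[0,1]$, and put

$$P_n=W(s_0)\cdots W(s_{n-1}),\qquad \zeta_q=-\log_2\langle W^q\rangle .$$

**(II) General exponents.** Take any concave function $\zeta$ on $(0,\infty)$ with $\zeta_q\ge h_*q$ for some $h_*>0$, and put $w=2^{-h_*}$. Every supporting line $q\mapsto hq+\lambda$ of $\zeta$ has $h\ge h_*$ and $\lambda\ge0$. With $\sup\emptyset=0$, put

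$$P_n=\sup\{\ell_n^{\,h}:\ hq+\lambda\text{ is a supporting line and } s_j\le2^{-\lambda}\text{ for all }j<n\}.$$

This is the picture of [1] taken literally; a one-scale version appears in [15].

In both cases $P_{n+1}\le wP_n$. The $P_n$ may jump or vanish, so we fix a small $\varepsilon>0$ and use the envelopes

$$G_n(s)=\sup_{s'\in[0,1]^n}P_n(s')\exp\Big(-\varepsilon\sum_{j<n}(n-j)^2|s_j-s'_j|\Big).$$

Directly from this definition,

$$G_n\ge P_n,\qquad 0<G_{n+1}\le wG_n,\qquad \Big|\log\frac{G_n(s)}{G_n(s')}\Big|\le\varepsilon\sum_{j<n}(n-j)^2|s_j-s_j'| . \tag{2}$$

The velocity is a sum over generations,

$$u=\sum_{n=0}^Nu_n,\qquad u_{<n}=\sum_{j<n}u_j,\qquad N\le\infty .$$

Generation $n$ also carries a scalar field $s_n(x,t)\in[0,1]$. Fix $1<\rho<\min(2,1/w)$. Once the generations $j<n$ are built, the local amplitude and the local turnover rate are

$$A_n=G_n(s_0,\dots,s_{n-1}),\qquad \omega_n=\max_{j\le n}\rho^{\,n-j}A_j/\ell_j .$$

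Thus $A_0=\omega_0=1$, and at every point

$$A_{n+1}\le wA_n,\qquad \rho\,\omega_n\le\omega_{n+1}\le2\omega_n. \tag{3}$$

The eddies of generation $n$ are born as follows. Fix a small Kubo number $\kappa\le1/4$, and draw a single clock phase $t_*$ uniformly in $[0,\kappa)$. For each integer $m\ge0$ let $T_m=\kappa2^{-m}$. At each time of $t_*+T_m\mathbb Z$, lay down an independent copy of the lattice $\ell_n\mathbb Z^d/(4\sqrt d)$, with uniformly random orientation and offset. Every point of space is within $\ell_n/8$ of this lattice. A lattice point $z$ laid down at time $t_i$ becomes an eddy $i$, of class $m$, if

$$2^{m-1}\le\omega_n(z,t_i)<2^{m+2}. \tag{4}$$

The eddy has amplitude $a_i=A_n(z,t_i)$ and two independent marks: $g_i$, uniform on the unit sphere, and $\eta_i$, uniform on $[0,1]$. It lives for a time $3T_m$, and its centre obeys

$$\dot z_i=u_{<n}(z_i,t),\qquad z_i(t_i)=z .$$

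Let $\beta$ and $\varphi$ be smooth functions with values in $[0,1]$. The first is supported in $[0,3]$ and equals 1 on $[1,2]$. The second is radial, is supported in $|y|\le2$, and equals 1 for $|y|\le1$. The vector field

$$\Psi(y)g=\frac1{d-1}\sum_{l=1}^d\partial_l\big[\varphi(y)(y_l\,g-g_l\,y)\big]$$

is divergence free and equals $g$ for $|y|\le1$. Writing $\beta_i=\beta((t-t_i)/T_m)$ and $y_i=(x-z_i(t))/\ell_n$, we set

$$u_n=\sum_ia_i\beta_i\Psi(y_i)g_i,\qquad \theta_n=\sum_i\beta_i\varphi(y_i)\eta_i,\qquad s_n=2\,\mathrm{dist}(\theta_n,\mathbb Z). \tag{5}$$

A living eddy *covers* $(x,t)$ if $|y_i|\le2$. The point is in its *core* if $|y_i|\le1$ and $\beta_i=1$. The construction is causal, and its law is invariant under time shifts and rigid motions.

A heuristic argument shows what to expect. The increment across $\ell_n$ is of order $A_n$, and $\langle A_n^q\rangle\sim\ell_n^{\zeta_q}$. An eddy crosses a fixed probe in a time of order $\ell_n$, so the probe sees the same exponents. A particle feels the eddy change only after a time $\ell_n/A_n$. Its increment over a time $\tau$ is therefore $A_\nu$, where $\nu$ is the first generation with $\ell_\nu/A_\nu\sim\tau$. In a cascade, $A_n^p\ell_n^{-\zeta_p}$ is nearly a martingale. Stopping it at $\nu$ gives $\langle A_\nu^{\,p-\zeta_p}\rangle\sim\tau^{\zeta_p}$, which is (1).

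To state the result, let $X$ solve $\dot X=u(X,t)$ with $X(0)=0$, and put $V=\dot X$. For $N=\infty$, any measurably chosen solution is allowed. If $\zeta_{2q}<q$, the concave function $y\mapsto\zeta_{q+y}-y$ is positive at $0$ and negative at $q$. Hence (1) has a unique positive root, and $\xi_q<q$. Put $\Lambda=1$ in case (I), and $\Lambda(\delta)=\log(1/\delta)$ in case (II).

**Theorem.** *Let $\varepsilon$ and $\kappa$ be small enough, depending only on $d,w,\rho,\beta,\varphi$. Then $u$ is bounded, continuous, incompressible, stationary, homogeneous and isotropic. For every $q>0$ there are $c,C,\delta_0>0$, independent of $N$ and of the unit vector $e$, with the following properties.*

*If $\zeta_q<q$ and $\delta=|r|+|\tau|>0$ satisfies $16\ell_N\le\delta\le\delta_0$, then*

$$c\,\delta^{\zeta_q}\le\big\langle|e\cdot[u(x+r,t+\tau)-u(x,t)]|^q\big\rangle\le C\,\delta^{\zeta_q}\Lambda(\delta). \tag{6}$$

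*If $\zeta_{2q}<q$ and $\tau>0$ satisfies $\rho^{-N}\le\tau\le\delta_0$, then*

$$c\,\tau^{\xi_q}\le\big\langle|e\cdot[V(\tau)-V(0)]|^q\big\rangle\le C\,\tau^{\xi_q}\Lambda(\tau)^2. \tag{7}$$

The cases $\tau=0$ and $r=0$ of (6) are the spatial law and the sweeping law.

The proof begins with estimates that hold in every realization. Let $M$ be 20 times the largest number of points that a cubic lattice of mesh $1/(4\sqrt d)$ can have in a ball of radius 3. Put $B=2M\sup\|\Psi\|/(1-w)$. Call a $C^1$ curve $\gamma$ an *$n$-path* if

$$|\dot\gamma-u_{<n}(\gamma,t)|\le BA_n(\gamma,t).$$

**Lemma 1.** *For small $\varepsilon$ and $\kappa$, the following hold with $C$ independent of $n,\varepsilon,\kappa$.*

*(a) Let $\gamma$ be an $n$-path, and let $\bar A,\bar\omega$ be the values of $A_n,\omega_n$ at $(\gamma(t_0),t_0)$. In the tube*

$$|t-t_0|\le25\kappa/\bar\omega,\qquad|x-\gamma(t)|\le10\ell_n,$$

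*the ratios $A_n/\bar A$ and $\omega_n/\bar\omega$ lie in $[1/2,2]$. Let $\gamma'$ be an $n$-path within $9\ell_n$ of $\gamma$ at time $t_0$. Throughout this time interval, $\gamma'-\gamma$ stays within $\ell_n/8$ of its value at $t_0$, and*

$$|\dot\gamma'-\dot\gamma|\le C(\bar\omega|\gamma'-\gamma|+\bar A). \tag{8}$$

*(b) At most $M$ eddies of generation $n$ cover a given point $(x,t)$. Each has $a_i/A_n(x,t)\in[1/2,2]$ and $2^{m-2}\le\omega_n(x,t)<2^{m+3}$, so its lifetime is less than $24\kappa/\omega_n(x,t)$. At least one has $(x,t)$ in its core and dies before time $t+4\kappa/\omega_n(x,t)$.*

*(c) One has $|u_n|\le(1-w)BA_n$, $|\nabla u_n|\le CA_n/\ell_n$ and $|\nabla\theta_n|\le C/\ell_n$. Along any $n$-path,*

$$|du_n/dt|\le CA_n\omega_n/\kappa,\qquad|d\theta_n/dt|\le C\omega_n/\kappa .$$

*Proof.* Assume (c) for all $j<n$. By (3), an $n$-path is a $j$-path for every $j<n$. Moreover $u_{<n}$ is smooth and bounded, with

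$$|\nabla u_{<n}|\le C\sum_{j<n}A_j/\ell_j\le C\omega_n. \tag{9}$$

Insert the bounds on $\theta_j$ into (2). The sums converge because $1/\ell_j$ and $\omega_j$ grow geometrically. For every $k\le n$ we get, almost everywhere in space and along $n$-paths respectively,

$$|\nabla\log A_k|\le C\varepsilon/\ell_k,\qquad|d\log A_k/dt|\le C\varepsilon\,\omega_k/\kappa .$$

Since $\omega_n$ is a maximum over $k\le n$, its logarithm obeys the bounds for $k=n$. In particular $|d(1/\omega_n)/dt|\le C\varepsilon/\kappa$. For small $\varepsilon$ this proves the first assertion of (a).

While $\gamma'$ is in the tube, (8) follows from (9). The right side of (8) is then at most $C\bar\omega\ell_n$, so $\gamma'-\gamma$ changes by at most $C\kappa\ell_n$. For small $\kappa$ this is less than $\ell_n/8$, and $\gamma'$ cannot leave the tube. This proves (a).

For (b), let $\gamma$ be the trajectory of $u_{<n}$ through $(x,t)$. Choose $m$ with $2^m\le\omega_n(x,t)<2^{m+1}$, so that $2T_m<4\kappa/\omega_n(x,t)$. Choose the birth time $t_i$ of class $m$ with $T_m\le t-t_i<2T_m$, and a lattice point within $\ell_n/8$ of $\gamma(t_i)$. By (a), this point satisfies (4), and the centre of its eddy is within $\ell_n/4$ of $x$ at time $t$. This eddy has $(x,t)$ in its core and dies by time $t+2T_m$.

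Now let $i$ be any eddy covering $(x,t)$. By (4), its lifetime is less than $12\kappa/\omega_n(z_i(t_i),t_i)$. Applying (a) to its centre gives the stated bounds on $a_i$ and $m$. These leave five classes, each with at most four possible birth times. Applying (a) to $\gamma$ places $z_i(t_i)$ within $3\ell_n$ of $\gamma(t_i)$. Hence there are at most $M$ such eddies.

The first three bounds of (c) now follow from (5). For the last two, note that $1/T_m\le4\omega_n/\kappa$ for a covering eddy. By (9) and (a), an $n$-path through the covered point satisfies

$$|\dot\gamma-\dot z_i|\le BA_n+C\ell_n\omega_n\le C\ell_n\omega_n .$$

Differentiating (5) gives the claim. The constants in (c) use only $M$, the factors 2 in (a), and the bound on $\nabla u_j$, which itself uses only (b). They therefore do not grow along the induction, and $\varepsilon,\kappa$ can be chosen once for all $n$. ∎

In particular

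$$\sum_{k\ge n}|u_k|\le BA_n\le Bw^n. \tag{10}$$

Thus the series for $u$ converges uniformly, and $X$ is an $n$-path for every $n\le N$.

We turn to the statistics. From now on $A_n$, $\omega_n$ and $s_n$ without arguments denote values at the origin $O=(0,0)$. Let $\mathcal F_n$ be the σ-field generated by $t_*$ and the random data of generations up to $n$. Let $\mathcal H_n$ be generated by $\mathcal F_{n-1}$ and the lattices and vectors $g_i$ of generation $n$. The field $u_n$ and all the coefficients $\beta_i\varphi(y_i)$ are $\mathcal H_n$-measurable.

By Lemma 1(b), one of these coefficients equals 1 at $O$. Adding an independent uniform variable to any number gives a uniform variable modulo 1. Hence $s_n$ is uniform and independent of $\mathcal H_n$. Iterating,

$$\text{the }s_k,\ k\ge n,\text{ are independent, uniform, and jointly independent of }\mathcal H_n. \tag{11}$$

This is why the feedback of the amplitudes on the flow causes no bias.

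The envelopes do not change the exponents either. For nonincreasing $F:[0,1]\to[0,1]$ and $L>0$,

$$\int_0^1\sup_{s'}F(s')e^{-L|s-s'|}\,ds\le\int_0^1F\,ds+\frac1L. \tag{12}$$

This is immediate for the indicator of an interval starting at 0. The general case follows by writing $F=\int_0^1\mathbf 1_{F>y}\,dy$.

In case (I) we have $A_n=\prod_{j<n}W_{n-j}(s_j)$, where $W_k(s)=\sup_{s'}W(s')e^{-\varepsilon k^2|s-s'|}$. By (12),

$$\langle W^q\rangle\le\langle W_k^q\rangle\le\langle W^q\rangle+\frac1{q\varepsilon k^2}.$$

The errors are summable in $k$. Hence, uniformly in $j$ and $n$,

$$\ell_n^{\zeta_q}\le\prod_{k=j+1}^{j+n}\langle W_k^q\rangle\le C_q\,\ell_n^{\zeta_q}. \tag{13}$$

In case (II), take a supporting line touching $\zeta$ at $q$. Then $A_n\ge\ell_n^h$ with probability at least $\ell_n^\lambda$, so $\langle A_n^q\rangle\ge\ell_n^{\zeta_q}$. For the upper bound, let $n\ge1$, and for any supporting line round $\min(\lambda,\zeta_q)$ down to a multiple $\lambda'$ of $1/n$. Then $hq\ge\zeta_q-\lambda'-1/n$. Therefore

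$$P_n^q\le2\sum_{\lambda'}\ell_n^{\,\zeta_q-\lambda'}\prod_{j<n}\mathbf 1\{s_j\le2^{-\lambda'}\},$$

where the sum has at most $1+n\zeta_q$ terms. By (12), the envelope of each product has mean at most $\prod_{k\le n}[2^{-\lambda'}+1/(q\varepsilon k^2)]\le C_q\ell_n^{\lambda'}$. In both cases, then,

$$\ell_n^{\zeta_q}\le\langle A_n^q\rangle\le C_q(1+n)^a\ell_n^{\zeta_q}, \tag{14}$$

with $a=0$ in case (I) and $a=1$ in case (II).

The lower bounds in (6) and (7) require that the other generations cannot cancel the dominant one.

**Lemma 2.** *Let $n\le N$ and let $O'$ be an $\mathcal F_{n-1}$-measurable space-time point. Let $E\in\mathcal F_{n-1}$ be an event on which $A_n(O')\le KA_n$ and, whatever the lattices of generation $n$, some eddy of that generation has $O$ in its core and does not cover $O'$. Then on $E$,*

$$\mathbb P\Big(|e\cdot[u(O')-u(O)]|\ge\frac{A_n}{4\sqrt d}\ \Big|\ \mathcal F_{n-1}\Big)\ge c(K)>0 .$$

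*Proof.* Write the increment as $\Delta'+\Delta''$, the contributions of the generations $k<n$ and $k\ge n$. The first is $\mathcal F_{n-1}$-measurable. By (10), $|\Delta''|\le K'A_n$ with $K'=B(1+K)$.

Given $\mathcal F_{k-1}$ and the lattices of generation $k$, the vectors $g_i$ of that generation are independent and centred. So the terms of $\Delta''$ are martingale differences. The distinguished eddy contributes $-a_i\,e\cdot g_i$. Given $\mathcal F_{n-1}$, it follows that $\Delta''$ has mean zero and variance at least $A_n^2/(4d)$.

If $|\Delta'|\ge(K'+1)A_n$, the increment is at least $A_n$ in modulus. Otherwise it is bounded by $(2K'+1)A_n$ and has conditional second moment at least $A_n^2/(4d)$. The required probability is then at least $3/[16d(2K'+1)^2]$. ∎

We can now prove (6), with $O'=(r,\tau)$. In this part, constants may depend on $\kappa$. Since $u_{<n}$ is bounded and $\omega_n\le1/\ell_n$, Lemma 1(c) and (2) give

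$$|\nabla_{x,t}u_n|\le CA_n/\ell_n,\qquad|\nabla_{x,t}\log A_n|\le C/\ell_n$$

throughout space-time. So $A_n$ varies by a bounded factor on the segment $OO'$ whenever $\delta\le32\ell_n$. Use the mean value theorem for the generations with $\ell_n\ge\delta$, and (10) for the others. This yields

$$|u(O')-u(O)|\le C\sum_{n\ge0}A_n\min(1,\delta/\ell_n), \tag{15}$$

and the same holds for every truncation of $u$. Apply (14), with Minkowski's inequality if $q\ge1$ and subadditivity if $q<1$. As $0<\zeta_q<q$, the resulting series is dominated by the terms with $\ell_n\sim\delta$. This is the upper bound in (6).

For the lower bound, choose $n\le N$ with $\delta/32<\ell_n\le\delta/16$, and put $Z=r-\tau u_{<n}(O)$. Condition on the whole sequence $s=(s_j)$. By (11), $\langle u_j(O)\mid\mathcal F_{j-1},s\rangle=0$. Also $\langle|u_0(O)|^2\mid s\rangle=\langle|u_0(O)|^2\rangle\ge1$, because of the core eddy. Hence

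$$\langle|Z|^2\mid s\rangle\ge|r|^2+\tau^2\ge\delta^2/2 .$$

Since $|Z|\le C\delta$, the event $E=\{|Z|\ge\delta/2\}\in\mathcal F_{n-1}$ satisfies $\mathbb P(E\mid s)\ge c$.

Let $\gamma$ be the trajectory of $u_{<n}$ through $O$. With $A_k\le w^k$, the bound (15) gives a deterministic modulus of continuity for $u_{<n}$, uniform in $n$. For small $\delta_0$ it follows that $|\gamma(\tau)-\tau u_{<n}(O)|\le\delta/4$. On $E$, therefore, $|\gamma(\tau)-r|\ge\delta/4\ge4\ell_n$.

An eddy with $O$ in its core is either not alive at time $\tau$ or, by Lemma 1(a,b), centred within $9\ell_n/8$ of $\gamma(\tau)$. It does not cover $O'$. Lemma 2 bounds the structure function below by $c\langle A_n^q\mathbf 1_E\rangle$. As $A_n$ is a function of $s$, this is at least $c\langle A_n^q\rangle\ge c\,\delta^{\zeta_q}$, and (6) is proved.

For (7), take $\tau<4\kappa$ and define

$$\nu=\min\{n:\tau\omega_n\ge4\kappa\}.$$

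By (3) and $\tau\ge\rho^{-N}$, we have $1\le\nu\le N$ and $\tau\omega_\nu<8\kappa$. Moreover $\{\nu=n\}\in\mathcal F_{n-1}$. We first reduce (7) to a statement about the amplitudes at $O$:

$$c\,\langle A_\nu^q\rangle\le\big\langle|e\cdot[V(\tau)-V(0)]|^q\big\rangle\le C\Big\langle\Big(\sum_{n\ge0}A_n\min(1,\tau\omega_n)\Big)^q\Big\rangle. \tag{16}$$

For every $n\le\nu$, the interval $[0,\tau]$ lies within the time range of Lemma 1(a) for the path $X$. By Lemma 1(c), a generation $n<\nu$ changes along $X$ by at most $CA_n\tau\omega_n/\kappa$. By (10), the remaining generations together contribute at most $CA_\nu$. This gives the upper bound in (16).

For the lower bound, work on $\{\nu=n\}$. The trajectory $X$ depends on all the marks, so we compare it with the trajectory $\gamma$ of $u_{<n}$ through $O$. The point $O'=(\gamma(\tau),\tau)$ is $\mathcal F_{n-1}$-measurable, and $A_n(O')\le2A_n$. The core eddy of Lemma 1(b) has died by time $\tau$. Thus Lemma 2 applies to $u(O')-u(O)$.

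By (8) and Gronwall's inequality,

$$|X(\tau)-\gamma(\tau)|\le C\tau A_n\le C\kappa A_n/\omega_n .$$

On the segment joining these two points, Lemma 1 gives

$$|\nabla u_{<n}|\le C\omega_n,\qquad|u_{n+k}|\le Cw^kA_n,\qquad|\nabla u_{n+k}|\le C(2w)^k\omega_n .$$

Consequently

$$|V(\tau)-u(O')|\le CA_n\Big[\kappa+\sum_{k\ge0}w^k\min(1,2^k\kappa)\Big],$$

with $C$ independent of $\kappa$. The bracket tends to zero with $\kappa$. We fix $\kappa$ so that the right side is at most $A_n/(8\sqrt d)$, which is half the threshold in Lemma 2. Summing over $n$ proves (16).

It remains to evaluate the two sides of (16). Write $\xi=\xi_q$ and $p=q+\xi$, so that $\zeta_p=\xi$. Put $R_j=\tau A_j/\ell_j$. Choose $0<b<1/2$ so small that $bq<\xi<(1-b)q$ and $2^bw<1$, and let $f(\sigma)=\min(\sigma^b,\sigma^{1-b})$. Then

$$\min(1,\sigma)=f(\sigma)\min(\sigma,1/\sigma)^b .$$

The numbers $\sigma_n=\tau\omega_n$ grow at least geometrically, so $\sum_n\min(\sigma_n,1/\sigma_n)^b\le C$. Also $\sigma_n=\rho^{n-j}R_j$ for some $j\le n$. For this $j$,

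$$A_nf(\sigma_n)\le(w\rho)^{n-j}A_jf(R_j)\le A_jf(R_j).$$

The sum in (16) is therefore at most $C\sup_jA_jf(R_j)$. Using $A_j^q=\tau^\xi A_j^p\ell_j^{-\xi}R_j^{-\xi}$, we bound the right side of (16) by

$$C\sum_j\langle A_j^qf(R_j)^q\rangle\le C\tau^\xi\sum_j\ell_j^{-\xi}\big\langle A_j^p\,e^{-\alpha|\log R_j|}\big\rangle, \tag{17}$$

where $\alpha=\min(\xi-bq,(1-b)q-\xi)>0$.

Consider case (I). Let $U_1,U_2,\dots$ be independent and uniform. For each $j$, the variable $A_j$ has the law of $\hat A_j=\prod_{k=1}^jW_k(U_k)$. Let $Q$ be the product measure under which $U_k$ has density $W_k^p/\langle W_k^p\rangle$, and put $Y_j=\log(\tau\hat A_j/\ell_j)$. By (13), the last sum in (17) is at most $C\sum_j\langle e^{-\alpha|Y_j|}\rangle_Q$. Under $Q$ the sequence $Y_j$ has independent increments, and (13) gives

$$\big\langle e^{-\xi(Y_{j+n}-Y_j)}\big\rangle_Q=\ell_n^{\,\xi}\prod_{k=j+1}^{j+n}\frac{\langle W_k^q\rangle}{\langle W_k^p\rangle}\le C\ell_n^{\zeta_q}.$$

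Hence $Q(Y_{j+n}-Y_j\le1)\le C\ell_n^{\zeta_q}$, which is summable in $n$, uniformly in $j$. Conditioning on the first visit shows that the mean number of visits of $Y$ to a unit interval is bounded, uniformly in the interval. Thus $\sum_j\langle e^{-\alpha|Y_j|}\rangle_Q\le C$, and the upper bound in (7) follows.

For the lower bound, let $\nu'$ be the first $n$ with $\tau P_n/\ell_n\ge4\kappa$. If $\nu'$ is finite, then $\nu\le\nu'$, so $A_\nu\ge A_{\nu'}\ge P_{\nu'}$. Also $\tau P_{\nu'}/\ell_{\nu'}<8\kappa$. Let $Q'$ make the $s_j$ independent with density $W^p/\langle W^p\rangle$. Its density on the first $n$ coordinates is $P_n^p\ell_n^{-\xi}$. Markov's inequality gives

$$Q'(\nu'>n)\le(4\kappa/\tau)^\xi\big\langle(\ell_n/P_n)^\xi\big\rangle_{Q'}=(4\kappa/\tau)^\xi\ell_n^{\zeta_q}\longrightarrow0 .$$

So $\nu'$ is finite $Q'$-almost surely, and

$$\langle A_\nu^q\rangle\ge\sum_n\langle P_n^q\mathbf 1_{\nu'=n}\rangle=\big\langle(\ell_{\nu'}/P_{\nu'})^\xi\big\rangle_{Q'}\ge(\tau/8\kappa)^\xi .$$

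Consider finally case (II). By (14), the $j$-th term of (17) is at most $C(1+j)\tau^\xi$. Since $A_j\le w^j$ and $R_j\le2^j$, the $j$-th term on the left of (17) is also at most $(2^bw)^{jq}$. Use the first bound for $j\le C\log(1/\tau)$ and the second beyond. The total is at most $C\tau^\xi\log^2(1/\tau)$.

For the lower bound, take a supporting line touching $\zeta$ at $p$. Then $hp+\lambda=\xi$, so $h<1$. Let $n$ be the first integer with $\tau\ell_n^{h-1}\ge4\kappa$. With probability at least $\ell_n^\lambda$ we have $A_n\ge\ell_n^h$, and then $\nu\le n$ and $A_\nu\ge\ell_n^h$. Hence

$$\langle A_\nu^q\rangle\ge\ell_n^{\,hq+\lambda}=\ell_n^{(1-h)\xi}\ge(\tau/8\kappa)^\xi .$$

This completes the proof of the theorem. ∎

The hypotheses on $\zeta$ are close to necessary. Concavity follows from Hölder's inequality, and every uniformly Hölder continuous field has $\zeta_q\ge h_*q$ for some $h_*>0$. The conditions $\zeta_q<q$ and $\zeta_{2q}<q$ express locality: they ensure that the increment is not dominated by the smooth variation of the largest eddies.

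The algorithm is sequential. For finite $N$, its state consists of the clock phase and the living eddies. A step moves the centres, removes the dead eddies and applies the test (4). An eddy of generation $n$ lives less than $12\kappa\rho^{-n}$. By induction on $n$, the field at time $t$ depends only on $t_*$ and on the random data of the preceding $12\kappa\rho/(\rho-1)$ time units.

To follow one particle, it suffices to store the eddies of generation $n$ that are born within $8\ell_n$ of it. By Lemma 1(a,b), they remain within $9\ell_n$ of the particle, and no other eddy of that generation comes within $7\ell_n$. The stored eddies therefore determine $u_n$ and $\theta_n$ within $5\ell_n$ of the particle.

Creating and moving these eddies requires the generations $j<n$ only within $9\ell_n\le4.5\,\ell_j$, so the system is closed. By Lemma 1(a,b), a bounded number of eddies is stored and a bounded number of classes is tested in each generation. Once the initial list has been drawn, $V(t)$ is generated for arbitrarily long times, with no spatial approximation, from $O(N)$ stored numbers. The signal is stationary, as is the Lagrangian velocity of any smooth, bounded, stationary, homogeneous and incompressible field [16].

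This also extends the scalar result of [6] beyond exponents that come from a multiplier. Let $\xi$ be any concave function with $\xi_q\ge h_*q$ for some $h_*>0$. Define

$$\zeta_q=\inf\frac{hq+\lambda}{1+h},$$

where the infimum runs over the supporting lines of $\xi$. Then $\zeta$ is of type (II), and

$$\zeta_{q+\xi_q}-\xi_q=\inf\frac{hq+\lambda-\xi_q}{1+h}=0 .$$

If $\xi_q<q$, concavity gives $\zeta_{2q}<q$. Hence $e\cdot V(t)$ is a stationary sequential signal with the prescribed exponents at all orders with $\xi_q<q$, down to a lag $\tau_{\min}$, using $O(\log(1/\tau_{\min}))$ memory.

Two examples of type (I) are of direct interest. The first is the multiplier used in the simulations of [6], for which $2W^3$ is uniform on an interval $(1-b',1+b')$ with $b'<1$. The second is $W=2^{-1/9}(2/3)^{k/3}$, with $k$ a Poisson variable of mean $2\ln2$. It gives the She–Lévêque exponents [17],

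$$\zeta_q=q/9+2\big[1-(2/3)^{q/3}\big].$$

In both examples $\zeta'(0)<1/2$, so (6) and (7) hold for every $q>0$ without logarithms. In both, $\zeta_3=1$ and hence $\xi_2=1$: the linear law for the second-order Lagrangian structure function holds despite intermittency.

We have obtained a sequential incompressible flow in which the spatial, the fixed-probe and the Lagrangian multifractal laws all hold, with sweeping produced by the flow itself. The model remains kinematic, and we make no claim about skewness or energy flux. The proof needs a bounded velocity, which excludes exactly log-normal multipliers, and, like that of [13], a small Kubo number. The $O(N)$ memory bound concerns a particle and not a fixed probe, to which eddies arrive from far upstream. Kubo numbers of order one and a fluctuating viscous cutoff are natural next steps.

---

[1] G. Parisi and U. Frisch, in *Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics* (North-Holland, 1985), p. 84; U. Frisch, *Turbulence* (Cambridge University Press, 1995).

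[2] H. Tennekes, J. Fluid Mech. **67**, 561 (1975).

[3] M. S. Borgas, Phil. Trans. R. Soc. A **342**, 379 (1993); G. Boffetta, F. De Lillo and S. Musacchio, Phys. Rev. E **66**, 066307 (2002).

[4] R. Benzi, L. Biferale, A. Crisanti, G. Paladin, M. Vergassola and A. Vulpiani, Physica D **65**, 352 (1993); A. Juneja, D. P. Lathrop, K. R. Sreenivasan and G. Stolovitzky, Phys. Rev. E **49**, 5179 (1994).

[5] S. Jaffard, J. Math. Pures Appl. **79**, 525 (2000); J. Barral, Ann. Sci. Éc. Norm. Supér. **48**, 1457 (2015).

[6] L. Biferale, G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **57**, R6261 (1998), arXiv:chao-dyn/9711006.

[7] F. G. Schmitt, arXiv:cond-mat/0305655; L. Chevillard, M. Lagoin and S. G. Roux, arXiv:2011.09503.

[8] G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, arXiv:chao-dyn/9807026.

[9] R. Benzi, L. Biferale and F. Toschi, arXiv:nlin/0211005.

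[10] J. Reneuve and L. Chevillard, arXiv:2004.02864; M. Chatelain *et al.*, arXiv:2509.12567; W. Ruffenach and L. Chevillard, arXiv:2604.05736.

[11] M. Abel, L. Biferale, M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, arXiv:nlin/0003043.

[12] S. Armstrong and V. Vicol, arXiv:2305.05048.

[13] C. Fefferman and S. Mayboroda, arXiv:2611.07694.

[14] R. Jimenez, S. Mayboroda, C. De Lellis, D. N. Spergel and M. Engelstein, arXiv:2611.07121.

[15] A. Hamzehloo, arXiv:2612.26698.

[16] J. L. Lumley, in *Mécanique de la Turbulence* (CNRS, 1962), p. 17; S. C. Port and C. J. Stone, J. Appl. Probab. **13**, 498 (1976).

[17] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994); B. Dubrulle, Phys. Rev. Lett. **73**, 959 (1994).
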